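\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\ft}{\mathfrak t}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\begin{document}

\title[The isomorphism problem for Richardson varieties]{The isomorphism problem for cominuscule and type A Richardson varieties}
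\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richardson varieties in a cominuscule flag variety are indexed by skew shapes, which are posets whose elements are labeled long or short. We prove that two connected skew shapes, possibly of different Lie types, define isomorphic varieties exactly when they are isomorphic or anti-isomorphic as labeled posets. This was conjectured by \c{T}arigradschi and Xu for Grassmannians and by Buch in general. The argument is uniform in the Lie type. We also classify, by families of connected matroids, the Richardson varieties in all partial flag varieties of type A, together with all positroid varieties.
\end{abstract}

\maketitle

\section{Introduction}

A Richardson variety is a nonempty intersection of a Schubert variety and an opposite Schubert variety in a flag variety $X=G/P$. We work over an algebraically closed field $\K$. Suppose first that $X$ is cominuscule, so that $G$ is simple and $P$ is the maximal parabolic subgroup of a simple root $\gamma$ with coefficient one in the highest root. The roots $\alpha\geq\gamma$ form a poset $\cP_X$ whose elements are called \emph{boxes}. A lower order ideal $\lambda\subseteq\cP_X$ indexes a Schubert variety $X_\lambda$ and an opposite Schubert variety $X^\lambda$. Two ideals $\mu\subseteq\lambda$ give the \emph{skew shape} $\theta=\lambda\setminus\mu$ and the Richardson variety $X_\theta=X_\lambda\cap X^\mu$, of dimension $|\theta|$. When $\theta$ is connected, we label a box \emph{short} if $\theta$ contains a longer root, and \emph{long} otherwise.

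Our first result says that this labeled poset, taken up to reversal, is a complete invariant.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be cominuscule flag varieties, and let $\theta\subseteq\cP_X$ and $\kappa\subseteq\cP_Y$ be connected skew shapes. Then $X_\theta$ and $Y_\kappa$ are isomorphic varieties if and only if $\theta$ and $\kappa$ are isomorphic or anti-isomorphic as labeled posets.
\end{thm}

In type A we can treat every flag variety. Let $N$ be a finite set, and consider a variety of flags $V_1\subset\dots\subset V_r\subset\K^N$ with fixed dimensions. A \emph{Pl\"ucker section} is a normal irreducible subvariety $Z$ which, as a set, is the zero locus of some Pl\"ucker coordinates. Richardson varieties and positroid varieties are Pl\"ucker sections \cite{KLS13,KLS14}. The Pl\"ucker coordinates of $V_t$ that do not vanish identically on $Z$ are indexed by the bases of a matroid $M_t$ on $N$. Let $\cM(Z)$ be the set of connected components of $M_1,\dots,M_r$ that have at least two elements. Each member is a matroid on a subset of $N$, and is listed once even if it occurs in several $M_t$. Join two members if their ground sets meet, and call the resulting connected classes \emph{clusters}. Two such families are \emph{equivalent} if one is obtained from the other by dualizing all members of some clusters and then applying a bijection to the union of the ground sets.

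\begin{thm}\label{thm:A}
Let $Z$ and $Z'$ be Pl\"ucker sections, for example Richardson or positroid varieties, in any two flag varieties of type A. Then $Z$ and $Z'$ are isomorphic varieties if and only if $\cM(Z)$ and $\cM(Z')$ are equivalent.
\end{thm}

Examples of both theorems are given in Section~\ref{sec:examples}.

Theorem~\ref{thm:main} is a conjecture of Buch \cite[Section 1]{Bu26}. He checked it by computer for shapes with at most $15$ boxes and announced a proof of the ``if'' direction. He also computed the Picard group of $X_\theta$ and showed that $X_\theta$ factors uniquely according to the components of $\theta$. With that reduction, Theorem~\ref{thm:main} classifies all cominuscule Richardson varieties, and it proves the earlier conjecture of \c{T}arigradschi and Xu for Grassmannians \cite{TX22}. The case of cominuscule Schubert varieties is the theorem of Richmond, \c{T}arigradschi and Xu \cite{RTX23}. Outside the cominuscule setting, Richmond and Slofstra classified Schubert varieties in complete flag varieties \cite{RS21}, Chen obtained results for partial flag varieties \cite{Ch24}, and Lee, Masuda and Park classified the toric Richardson varieties of Catalan type \cite{LMP21}. Picard groups of general Richardson varieties are studied in \cite{AP26}.

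After the preliminaries in Section~\ref{sec:prelim}, we prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:A} in Section~\ref{sec:A}. The plan comes from \cite{RTX23}: pair distinguished effective cycles with the Picard group, recover the shape as a poset of join-irreducible elements, and prove the converse inside a minimal flag variety. For a Richardson variety no Schubert basis of the Chow group is available, so we use torus-stable curves. These remember the Bruhat graph but not its orientation. The degrees of the curves turn the graph into a set of points in a Euclidean space, and the main new step, Proposition~\ref{prop:chamber}, shows that this set is a Bruhat interval in essentially two ways. In type A we show that the effective classes of torus-stable curves form a free semigroup with basis indexed by $\cM(Z)$, and we recover one matroid from each generator.

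\section{Examples of Theorems~\ref{thm:main} and~\ref{thm:A}}\label{sec:examples}

\begin{example}
Two connected skew Young diagrams are isomorphic as posets only if they are equal or transposed \cite{TX22}. Hence they define isomorphic Richardson varieties exactly when they agree up to transposition and rotation by $180^\circ$.
\end{example}

\begin{example}
Write $\ell$ for a long box and $s$ for a short one. The chains
\[
\ell<\ell<\ell,\qquad \ell<s<\ell,\qquad \ell<\ell<s,\qquad \ell<s<s
\]
occur in $\bP^3$, in the quadrics $Q^3$ and $Q^5$, and in $\LG(3,6)$. They give $\bP^3$, $Q^3$, a quadric of rank three in $\bP^4$, and the cone over the Veronese surface. No two of these are isomorphic, although in each case the torus-stable curves form a complete graph on four vertices.
\end{example}

\begin{example}
If a connected skew shape for $\LG(n,2n)$ avoids the diagonal, then its roots have equal length, so all its boxes are labeled long. Its Richardson variety is isomorphic to the Grassmannian Richardson variety with the same diagram.
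\end{example}

\begin{example}
Let $U_k(A)$ be the uniform matroid of rank $k$ on $A$. The Bruhat intervals $[123,231]$, $[123,312]$ and $[1234,2143]$ are isomorphic posets. Their Richardson varieties, in varieties of complete flags, have the families
\[
\{U_1(12),U_2(123)\},\qquad\{U_1(123),U_1(23)\},\qquad\{U_1(12),U_1(34)\}.
\]
The first two families are equivalent and give the blow-up of $\bP^2$ at a point. The third gives $\bP^1\times\bP^1$.
\end{example}

\begin{example}
In a Grassmannian every cluster has one member. So two positroid varieties are isomorphic exactly when, after loops and coloops are discarded, the components of their positroids can be matched up to isomorphism and duality.
\end{example}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Moment graphs}
Let $T\subseteq P$ be a maximal torus of $G$, and let $Z\subseteq G/P$ be a $T$-stable closed subvariety. It has finitely many $T$-fixed points and irreducible $T$-stable curves. Each such curve is a $\bP^1$ joining two fixed points that differ by a reflection. These points and curves are the vertices and edges of the \emph{moment graph} $\Gamma(Z)$.

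The next lemma uses conjugacy of maximal tori, a device familiar from toric geometry \cite{De70}. The image of $T$ need not be a maximal torus of $\Aut(Z)$; see \cite{GKS26}.

\begin{lemma}\label{lem:torus}
If $Z\subseteq G/P$ and $Z'\subseteq G'/P'$ are isomorphic torus-stable subvarieties, then some isomorphism $f:Z\to Z'$ induces an isomorphism $\Gamma(Z)\to\Gamma(Z')$.
\end{lemma}

\begin{proof}
The reduced identity component of $\Aut(Z')$ is an algebraic group \cite{MO67}. Its maximal tori lie in its largest connected affine subgroup, so they are conjugate. We may therefore choose $f$ so that $T$, acting through $f$, and $T'$ map into one torus $H\subseteq\Aut(Z')$. Since $H$ commutes with $T'$, it permutes the finitely many $T'$-stable points and curves. Being connected, it preserves each of them. So the $T'$-stable points and curves are exactly the $H$-stable ones, and the same holds for $T$.
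\end{proof}

Suppose that $Z$ is normal, as Richardson varieties are \cite{KLS14}. A power of any line bundle $L$ on $Z$ is $T$-linearizable \cite{Su74}. The weights of its fibers, divided by that power, give a function $m_L$ on the fixed points with
\begin{equation}\label{eq:weights}
m_L(x)-m_L(y)=\deg(L|_C)\,\chi
\end{equation}
whenever the $T$-stable curve $C$ joins $x$ to $y$ and has tangent weight $\chi$ at $x$.

\subsection*{Cominuscule flag varieties}
Let $X$ be cominuscule. It is convenient to work in the system $\Phi$ of \emph{coroots} of $G$, with base $\Delta$ and Weyl group $W$, inside a Euclidean space $\ft$. From now on ``root'' means an element of $\Phi$. We put $\beta^\vee=2\beta/|\beta|^2$ and $\pair x\beta=(x,\beta^\vee)$. We write $x\leq y$ if $y-x$ is a nonnegative integer combination of $\Delta$.

The fundamental coweight $\omega$ dual to $\gamma$ is a minuscule weight of $\Phi$. We identify the fixed point $wP$ with $-w\omega$, so the fixed points form the orbit $\Omega=W(-\omega)$. For $x\in\Omega$ and $\beta\in\Phi$,
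\begin{equation}\label{eq:minuscule}
\pair x\beta\in\{-1,0,1\},\qquad\text{and}\qquad x+\beta\in\Omega\iff\pair x\beta=-1 .
\end{equation}
In that case $x+\beta=s_\beta x$, and the curve joining $x+\beta$ to $x$ has tangent weight $\beta^\vee$ at $x+\beta$. Every orbit of minuscule weights of an irreducible root system arises in this way.

The following is the usual description of minimal coset representatives and their reduced words, applied to $-\omega$. See \cite{Pr84}, \cite[Theorem 2.4 and Corollary 2.10]{BS16} and \cite[Section 3]{RTX23}.

\begin{lemma}[Proctor, Buch--Samuel]\label{lem:ideals}
There is a map $c:\cP_X\to\Delta$ such that the fixed point indexed by a lower order ideal $\nu$ is $x_\nu=-\omega+\sum_{p\in\nu}c(p)$. The map $\nu\mapsto x_\nu$ is a bijection onto $\Omega$, and $c(p)$ has the same length as the coroot of $p$.
\end{lemma}

We call $c(p)$ the \emph{color} of $p$. We need three standard consequences.

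\begin{lemma}\label{lem:colors}
Incomparable boxes have orthogonal colors. We have $\nu\subseteq\nu'$ if and only if $x_\nu\leq x_{\nu'}$. If $q$ covers $p$, then $c(p)$ and $c(q)$ are adjacent in the Dynkin diagram.
\end{lemma}

\begin{proof}
Incomparable boxes $p,q$ can be added to some ideal $\nu$ in either order. By \eqref{eq:minuscule}, both $x_\nu$ and $x_\nu+c(p)$ pair to $-1$ with $c(q)^\vee$, which gives the first claim. So the boxes of each color form a chain, and the second claim follows. If $q$ covers $p$, choose an ideal $\nu$ to which $p$ and then $q$ can be added. By \eqref{eq:minuscule} we have $(c(p),c(q))\leq0$. If equality held, then $x_\nu+c(q)$ would lie in $\Omega$, and $\nu\cup\{q\}$ would be an ideal by the second claim, which it is not.
\end{proof}

For $\theta=\lambda\setminus\mu$, put $u=x_\mu$ and $v=x_\lambda$. The vertex set of $\Gamma(X_\theta)$ is
\[
S_\theta=\{x\in\Omega: u\leq x\leq v\},
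\]
and two vertices are adjacent exactly when their difference is a root. As a poset, $S_\theta$ is the lattice of lower order ideals of $\theta$.

If $\theta$ is connected, then $\Delta_\theta=c(\theta)$ is a connected subdiagram. Let $\ft_\theta$ be its span, let $\Phi_\theta=\Phi\cap\ft_\theta$, and let $W_\theta$ be the Weyl group of $\Phi_\theta$. We have $S_\theta\subseteq W_\theta u$. Orthogonal projection to $\ft_\theta$, written $x\mapsto\bar x$, acts on $W_\theta u$ as a translation. Its image $\Omega_\theta$ is an orbit of minuscule weights of $\Phi_\theta$. The image $\bar S_\theta$ of $S_\theta$ is the interval from $\bar u$ to $\bar v$ in $\Omega_\theta$, and it affinely spans $\ft_\theta$.

\subsection*{Flags and matroids}
For $A\subseteq N$, let $\pr_A:\K^N\to\K^A\subseteq\K^N$ be the coordinate projection, and let $e_A\in\R^N$ be the indicator vector. We abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ to $A+i$ and $A-i$. The bases of the matroid of a subspace $V\subseteq\K^N$ are the sets $B$ for which $\pr_B:V\to\K^B$ is bijective. The matroid of $V^\perp$ is the dual matroid.

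Let $V_\bullet=(V_1\subseteq\dots\subseteq V_r)$ be a flag with matroids $M_1,\dots,M_r$, and put $V_0=0$ and $V_{r+1}=\K^N$. Independent sets of $M_t$ are independent in $M_{t+1}$, and the closure operators satisfy $\cl_{t+1}(A)\subseteq\cl_t(A)$. Define a graph $\Gamma(V_\bullet)$ as follows. Its vertices are the chains $F=(B_1\subseteq\dots\subseteq B_r)$ with $B_t$ a basis of $M_t$. Two distinct vertices are adjacent if they differ by a transposition $(ij)$, which we call the \emph{type} of the edge. For any linear order on $N$, the greedy bases of the $M_t$ form a vertex, and every vertex arises in this way. Exchanging two consecutive elements $i,j$ of the order either fixes this vertex or applies $(ij)$ to it \cite[Chapter 1]{BGW03}. In particular $\Gamma(V_\bullet)$ is connected.

Define the family $\cM$ from $M_1,\dots,M_r$ as in the introduction. If $a\in\cM$ is a component of $M_t$, we say that $a$ occurs at \emph{level} $t$. We write $N_a$ for its ground set and $F_a=B_t\cap N_a$ for the basis of $a$ given by a vertex $F$. This does not depend on the level chosen. An edge $\{F,G\}$ \emph{moves} $a$ if $F_a\neq G_a$. If such an edge has type $(ij)$, then $i,j\in N_a$.

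Now let $V_\bullet$ be a general point of a Pl\"ucker section $Z$. Then $Z$ consists of all flags $V'_\bullet$ such that every basis of the matroid of $V'_t$ is a basis of $M_t$. The Pl\"ucker coordinates that are nonzero somewhere on a torus-stable curve are those of its two endpoints, so $\Gamma(Z)=\Gamma(V_\bullet)$. For $V'_\bullet\in Z$ we have $\dim\pr_AV'_t\leq\rk_{M_t}(A)$ for all $A$. Counting dimensions gives
\begin{equation}\label{eq:split}
V'_t=\bigoplus_A\pr_AV'_t\qquad\text{and}\qquad\dim\pr_AV'_t=\rk_{M_t}(A),
\end{equation}
where $A$ runs over the ground sets of the components of $M_t$. So each $a\in\cM(Z)$ defines a morphism
\[
U_a:Z\to\Gr(\rk a,\K^{N_a}),\qquad V'_\bullet\mapsto\pr_{N_a}V'_t .
\]
As the spaces $\pr_{N_a}V'_t$ increase with $t$, this morphism is the same for all levels of $a$, and these levels form an interval.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

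Throughout this section $\theta\subseteq\cP_X$ and $\kappa\subseteq\cP_Y$ are nonempty connected skew shapes.

\subsection{Forward direction: from the variety $X_\theta$ to the labeled poset $\theta$}

\begin{prop}\label{prop:forward}
If $X_\theta\cong Y_\kappa$, then $\theta$ and $\kappa$ are isomorphic or anti-isomorphic as labeled posets.
\end{prop}

We first recover the lengths of the edges of $\Gamma(X_\theta)$. The next lemma also follows from Buch's computation of the first Chow group, which uses triangles of curves in a similar way \cite{Bu26}.

\begin{lemma}\label{lem:degree}
For each line bundle $L$ on $X_\theta$ there is a constant $k$ such that $L$ has degree $k|x-y|^2$ on every edge $\{x,y\}$ of $\Gamma(X_\theta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:weights}, on each edge $m_L(x)-m_L(y)$ is a scalar multiple of $x-y$. The scalar is $2\deg(L)/|x-y|^2$, and we call it the slope. We must show that the slope is constant.

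Fix $p\in\theta$. Every ideal between $\mu$ and $\lambda$ to which $p$ can be added is reached from the smallest such ideal by adding, one at a time, boxes $q$ incomparable to $p$. Each step gives a rectangle with sides $c(p)$ and $c(q)$, and opposite sides of a rectangle have equal slopes. So all edges that add the single box $p$ have one slope $k_p$. If $q$ covers $p$ in $\theta$, then $c(p)+c(q)$ is a root, and $\Gamma(X_\theta)$ contains a triangle $x$, $x+c(p)$, $x+c(p)+c(q)$. Thus $k_pc(p)+k_qc(q)$ is proportional to $c(p)+c(q)$, and $k_p=k_q$. As $\theta$ is connected, all $k_p$ equal one number $k_0$. Therefore $m_L(x)=m_L(u)+k_0(x-u)$ on $S_\theta$.
\end{proof}

Let $d\neq0$ be a nonnegative integer combination of $\Delta$. A \emph{maximal root} of $d$ is a maximal element among the positive roots $\pi\leq d$. This notion is borrowed from the study of curve neighborhoods by Buch and Mihalcea \cite{BM15}.

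\begin{lemma}\label{lem:maxroot}
If $\pi$ is a maximal root of $d$, then $\pair d\pi\geq2$. If every simple root occurs in $d$, then every simple root occurs in $\pi$.
\end{lemma}

\begin{proof}
If $\alpha\in\Delta$ and $(\pi,\alpha)<0$, then $\pi+\alpha$ is a root, so $\alpha$ does not occur in $d-\pi$. Hence $(d-\pi,\pi)\geq0$. If the support of $\pi$ is a proper subset of $\Delta$, take $\alpha$ outside it and adjacent to it. Then $\alpha$ occurs neither in $\pi$ nor in $d-\pi$.
\end{proof}

\begin{lemma}\label{lem:distance}
For $x,y\in S_\theta$, the number $|x-y|^2$ is the minimum of $\sum_i|x_i-x_{i-1}|^2$ over all paths $x=x_0,\dots,x_n=y$ in $\Gamma(X_\theta)$.
\end{lemma}

\begin{proof}
All points of $\Omega$ have the same norm. So for an edge $\{z,z+\beta\}$ we have
\begin{equation}\label{eq:step}
|z-y|^2-|z+\beta-y|^2=\pair y\beta\,|\beta|^2\leq|\beta|^2 .
\end{equation}
Hence each of the sums is at least $|x-y|^2$.

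To find a path with equality, let $x\neq y$ and write $y-x=d-d'$, where $d$ and $d'$ are nonnegative combinations of disjoint subsets of $\Delta$. After exchanging $x$ and $y$ we may assume $d\neq0$. Let $\pi$ be a maximal root of $d$. Since $(d',\pi)\leq0$, Lemma~\ref{lem:maxroot} gives $\pair{y-x}\pi\geq2$. So $\pair y\pi=1$ and $\pair x\pi=-1$. The point $x+d$ is the coordinatewise maximum of $x$ and $y$, so $x+\pi\leq x+d\leq v$ and $x+\pi\in S_\theta$. Equality holds in \eqref{eq:step} for the edge $\{x,x+\pi\}$, and we finish by induction on $|x-y|$.
\end{proof}

These lemmas will recover $S_\theta$ as a metric space. The next result recovers its order. In type A it corresponds to the theorem of Bonin and de Mier that a connected lattice path matroid determines its bounding paths up to rotation \cite{BdM06}. Our proof is different from theirs.

\begin{prop}\label{prop:chamber}
Let $\Omega$ be an orbit of minuscule weights of an irreducible root system $\Phi$ in $\ft$, and let $S\subseteq\Omega$ affinely span $\ft$. Call a base of $\Phi$ \emph{adapted} if $S$ is an interval of $\Omega$ in the order defined by that base. If $\Delta$ and $\Delta'$ are adapted, then some $w\in W$ satisfies $wS=S$ and $w\Delta=\pm\Delta'$.
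\end{prop}

\begin{proof}
Let $\leq$ be the order defined by $\Delta$, let $S$ be the interval from $u$ to $v$, and put $d=v-u$. Every simple root occurs in $d$ because $S$ spans $\ft$. Let $\pi$ be a maximal root of $d$. By Lemma~\ref{lem:maxroot} and \eqref{eq:minuscule},
\begin{equation}\label{eq:pi}
\pair v\pi=1,\qquad\pair u\pi=-1,\qquad\alpha\leq\pi\leq d\quad\text{for all }\alpha\in\Delta .
\end{equation}
Let $\eta$ be a linear form that is positive on $\Delta'$. The base $-\Delta'$ is also adapted, so after changing signs we may assume $\eta(\pi)>0$. We use the hypothesis on $\Delta'$ only through the following statement.
\begin{itemize}
\item[$(*)$] If $y\in\Omega\setminus S$ and $\beta,\beta'$ are roots with $y-\beta,\,y-\beta'\in S$, then $\eta(\beta)$ and $\eta(\beta')$ have the same sign.
\end{itemize}
Indeed, otherwise $y$ would lie between two points of $S$ in the order defined by $\Delta'$.

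Assuming $\eta(\pi)>0$, we find $w$ with $wS=S$ and $w\Delta=\Delta'$ by induction on the number of $\Delta$-positive roots on which $\eta$ is negative. If there are none, then $\Delta=\Delta'$. Otherwise choose $\alpha\in\Delta$ with $\eta(\alpha)<0$. It suffices to prove that $\eta(s_\alpha\pi)>0$ and $s_\alpha S=S$. For then $s_\alpha\Delta$ is adapted, $s_\alpha\pi$ plays the role of $\pi$ for this base, and the number above has dropped by one.

\emph{Step 1: we have $\eta(s_\alpha\pi)>0$, and if $(\pi,\alpha)<0$ then also $\eta(\pi+\alpha)>0$.}
If $(\pi,\alpha)\geq0$, then $\eta(s_\alpha\pi)\geq\eta(\pi)>0$. Suppose $(\pi,\alpha)<0$. Then $\pi+\alpha$ is a root and $\pi+\alpha\not\leq d$, so no two points of $S$ differ by $\pi+\alpha$. Since $\alpha$ occurs in $d$, Lemmas~\ref{lem:ideals} and~\ref{lem:colors} give a point $x$ with $x,\,x+\alpha\in S$. As $\pair x\pi>\pair{x+\alpha}\pi$, we have $\pair x\pi=1$ or $\pair{x+\alpha}\pi=-1$. Put $y=x-\pi$ in the first case and $y=x+\alpha+\pi$ otherwise. Then $y\in\Omega$, and up to a common sign its differences with $x$ and $x+\alpha$ are $\pi$ and $\pi+\alpha$ in some order. So $y\notin S$, and $(*)$ gives $\eta(\pi+\alpha)>0$.

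Type $G_2$ has no minuscule weights, so $s_\alpha\pi$ is $\pi+\alpha$ or $\pi+2\alpha$. In the latter case the corresponding differences for $s_\alpha y$ are $\pi+\alpha$ and $\pi+2\alpha$. So $s_\alpha y\notin S$, and $(*)$ gives $\eta(\pi+2\alpha)>0$.

\emph{Step 2: neither $v+\alpha$ nor $u-\alpha$ lies in $\Omega$.}
Suppose $y=v+\alpha\in\Omega$. Then $y\notin S$ and $y-\alpha\in S$. By \eqref{eq:minuscule} and \eqref{eq:pi} we have $(\pi,\alpha)\leq0$. If $(\pi,\alpha)<0$, then $y-(\pi+\alpha)=v-\pi\in S$, and $\eta(\pi+\alpha)>0>\eta(\alpha)$ contradicts $(*)$. If $(\pi,\alpha)=0$, then $\pair y\pi=1$, so $y-\pi\in\Omega$. Moreover $u\leq y-\pi\leq v$ by \eqref{eq:pi}. Now $\eta(\pi)>0>\eta(\alpha)$ contradicts $(*)$. The same argument applied to $-S$ handles $u-\alpha$.

\emph{Step 3: we have $s_\alpha S=S$.}
Suppose $x\in S$ and $x+\alpha\in\Omega\setminus S$. Then $\alpha$ does not occur in $v-x$, so $\pair v\alpha\leq\pair x\alpha=-1$. Hence $v+\alpha\in\Omega$, contrary to Step 2. In the same way, $x-\alpha\in\Omega\setminus S$ would give $u-\alpha\in\Omega$.
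\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
Choose $f:X_\theta\to Y_\kappa$ as in Lemma~\ref{lem:torus}. It gives a bijection $\varphi:\bar S_\theta\to\bar S_\kappa$ which is an isomorphism of moment graphs. Apply Lemma~\ref{lem:degree} to an ample line bundle on $Y_\kappa$ and to its pullback. After the inner product for $Y$ is rescaled, $\varphi$ preserves the lengths of edges. By Lemma~\ref{lem:distance} it preserves all distances, so it extends to an affine isometry $\varphi:\ft_\theta\to\ft_\kappa$.

The origin is the only point of $\ft_\theta$ equidistant from all points of the spanning set $\bar S_\theta$, and likewise for $\kappa$. So $\varphi$ is linear. The edge vectors of $\Gamma(X_\theta)$ lie in $\Phi_\theta$ and include $\Delta_\theta$. Hence $\Phi_\theta$ is the union of their orbits under the group generated by their reflections. It follows that $\varphi(\Phi_\theta)=\Phi_\kappa$ and $\varphi(\Omega_\theta)=\Omega_\kappa$.

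Thus $\Delta_\theta$ and $\varphi^{-1}(\Delta_\kappa)$ are both adapted to $\bar S_\theta$. With $w$ as in Proposition~\ref{prop:chamber}, the map $\varphi w:\bar S_\theta\to\bar S_\kappa$ is an isometry that preserves or reverses the order. So it identifies the lattice of lower order ideals of $\theta$ with that of $\kappa$ or of $\kappa^{\mathrm{op}}$. Passing to join-irreducible elements gives $\theta\cong\kappa$ or $\theta\cong\kappa^{\mathrm{op}}$. The join-irreducible element of a box $p$ is at distance $|c(p)|$ from the element it covers. Hence ratios of lengths of boxes are preserved, and so are the labels.
\end{proof}

\subsection{Converse direction: from the labeled poset $\theta$ to the variety $X_\theta$}

\begin{prop}\label{prop:converse}
If $\theta$ and $\kappa$ are isomorphic or anti-isomorphic as labeled posets, then $X_\theta\cong Y_\kappa$.
\end{prop}

As in \cite{RTX23}, we pass to a minimal flag variety. For Richardson varieties this embedding is studied in \cite{Bu26}.

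\begin{lemma}\label{lem:minimal}
The variety $X_\theta$ is isomorphic to the Richardson variety of the interval from $\bar u$ to $\bar v$ in the cominuscule flag variety defined by $(\Phi_\theta,\Delta_\theta,\Omega_\theta)$.
\end{lemma}

\begin{proof}
Let $G_\theta\supseteq T$ be the Levi subgroup with coroot system $\Phi_\theta$. The stabilizer in $G_\theta$ of the fixed point $u$ is the parabolic subgroup defined by the coweight $-u$. So the orbit of $u$ is the stated flag variety. Its Richardson variety for $\bar u\leq\bar v$ is contained in $X_\theta$, because the two opposite Borel subgroups of $G_\theta$ lie in those of $G$. Its dimension is the height of $v-u$, which is $|\theta|$. Since $X_\theta$ is irreducible, the two varieties are equal.
\end{proof}

It remains to read the colors from the labeled poset. The next lemma is a form of the known description of intervals in minuscule heaps; compare \cite{St01}.

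\begin{lemma}\label{lem:interval}
Let $p<q$ be consecutive boxes of color $\alpha$, and let $I$ be the set of boxes strictly between them. Then one of the following holds.
\begin{enumerate}
\item[(a)] $I$ is one box, whose color is joined to $\alpha$ by a double bond.
\item[(b)] $I$ consists of two incomparable boxes.
\item[(c)] $I=[p',q']$, where $p'<q'$ are consecutive boxes of one color.
\end{enumerate}
\end{lemma}

\begin{proof}
We can add $p$, then the boxes of $I$, and then $q$ to a suitable ideal. So \eqref{eq:minuscule} gives $\sum_{z\in I}\pair{c(z)}\alpha=-2$. No term is positive, and the minimal and maximal elements of $I$ give negative terms by Lemma~\ref{lem:colors}. If only one term is negative, we get (a). Otherwise exactly two boxes give negative terms. If they are incomparable, we get (b). If they are $p'<q'$, then $I=[p',q']$. A saturated chain from $p'$ to $q'$ gives a walk in the Dynkin diagram that joins two neighbors of $\alpha$ and avoids $\alpha$. The diagram is a tree, so $c(p')=c(q')$. A third box of this color in $I$ would give a third negative term.
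\end{proof}

\begin{lemma}\label{lem:samecolor}
Let $g:\theta\to\kappa$ be an isomorphism of labeled posets. Then $c(p)=c(q)$ if and only if $c(gp)=c(gq)$.
\end{lemma}

\begin{proof}
Incomparable boxes have distinct colors, so let $p<q$. We use induction on the size of $[p,q]$. By symmetry it is enough to assume $c(p)=c(q)$ and prove $c(gp)=c(gq)$. If a box between $p$ and $q$ has the same color, we are done by induction. Otherwise Lemma~\ref{lem:interval} applies.

In case (a), the labels show that both $c(gp)$ and $c(gq)$ are joined by a double bond to the color of the middle box. A connected Dynkin diagram has at most one double bond, so $c(gp)=c(gq)$. In case (b), $c(gp)$ and $c(gq)$ are common neighbors of two distinct vertices of a tree, so they are equal.

In case (c), induction shows that $gp'$ and $gq'$ are consecutive boxes of one color $\alpha_1$, and that neither $c(gp)$ nor $c(gq)$ is a color of $[gp',gq']$. Apply Lemma~\ref{lem:interval} repeatedly to this interval. Among its colors we find a path $\alpha_1,\dots,\alpha_n$ such that $\alpha_n$ has either a further neighbor across a double bond or two further neighbors. Both $c(gp)$ and $c(gq)$ are adjacent to $\alpha_1$. If they were distinct, the diagram would have a branch vertex and a double bond, or two branch vertices, or a vertex of degree at least four. None of these occurs in finite type.
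\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
The longest element of $W$ reverses the order on $\Omega$. It translates $X_\theta$ to a Richardson variety whose labeled shape is isomorphic to $\theta^{\mathrm{op}}$. So we may assume that there is an isomorphism $g:\theta\to\kappa$. By Lemma~\ref{lem:samecolor}, the rule $c(p)\mapsto c(gp)$ is a bijection $\psi:\Delta_\theta\to\Delta_\kappa$.

The covering relations of $\theta$ map onto a connected spanning subgraph of the tree $\Delta_\theta$, hence onto the whole tree. The same holds for $\kappa$, so $\psi$ is an isomorphism of trees. It respects ratios of lengths because $g$ preserves labels. Therefore $\psi$ extends to an isomorphism of root systems $\Phi_\theta\to\Phi_\kappa$. For $p\in\theta$, equation \eqref{eq:minuscule} gives
\[
\pair{u}{c(p)}=-1-\sum_{z\in\theta,\ z<p}\pair{c(z)}{c(p)} .
\]
These numbers determine $\bar u$, and $\bar v=\bar u+\sum_{p\in\theta}c(p)$. So $\psi$ sends the endpoints of $\bar S_\theta$ to those of $\bar S_\kappa$, and Lemma~\ref{lem:minimal} gives $X_\theta\cong Y_\kappa$.
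\end{proof}

\begin{example}
The poset of the Cayley plane $E_6/P_6$ contains a skew shape $\{p,q,z,z'\}$ with covering relations $p<q$, $q<z$ and $q<z'$, whose colors are the nodes $5,4,2,3$. Its minimal flag variety is the quadric $Q^6$ of type $D_4$, in which it defines a quadric of rank four in $\bP^5$. Neither this poset nor its opposite is a skew Young diagram. So this quadric is not isomorphic to a Richardson variety in any Grassmannian of type A.
\end{example}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{Forward direction: from the variety $Z$ to the family $\cM(Z)$}

\begin{prop}\label{prop:forwardA}
If $Z$ and $Z'$ are isomorphic Pl\"ucker sections, then $\cM(Z)$ and $\cM(Z')$ are equivalent.
\end{prop}

In the lemmas below, $V_\bullet$ is any flag, with matroids $M_t$, family $\cM$ and graph $\Gamma=\Gamma(V_\bullet)$.

\begin{lemma}\label{lem:lift}
\leavevmode
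\begin{enumerate}
\item Every vertex or edge of $\Gamma(V_t\subseteq\dots\subseteq V_s)$ extends to a vertex or edge of $\Gamma$.
\item For $a\in\cM$, contracting the edges of $\Gamma$ that do not move $a$, and merging parallel edges, gives the basis exchange graph of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By duality it suffices to extend from level $s$ to level $s+1$. This is clear for vertices. Let an edge of type $(ij)$ have top bases $B$ and $(ij)B$. If their union is independent in $M_{s+1}$, extend it to a basis, which contains both $i$ and $j$. Otherwise $B$ and $(ij)B$ have the same closure in $M_{s+1}$. Then $(ij)\tilde B$ is a basis of $M_{s+1}$ for every basis $\tilde B\supseteq B$.

(2) By (1), every basis and every basis exchange of $a$ comes from $\Gamma$. Suppose $F_a=G_a$. Choose generic weight vectors in $\R^N$ whose increasing orders have the greedy vertices $F$ and $G$. The set $F_a$ is the basis of $a$ of least weight at both ends of the segment joining these vectors, hence all along it. The orders met along the segment give a path from $F$ to $G$ that does not move $a$.
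\end{proof}

\begin{lemma}\label{lem:pure}
For each $a\in\cM$, some edge moves $a$ and no other member of $\cM$.
\end{lemma}

\begin{proof}
Let $a$ occur exactly at the levels $t,\dots,s$. Put $A=N_a$ and
\[
U^-=V_{t-1}\cap\K^A,\qquad U=\pr_AV_t,\qquad U^+=\pr_AV_{s+1}.
\]
Then $U^-\subsetneq U\subsetneq U^+$, since an equality would make $a$ a component at level $t-1$ or $s+1$.

Let $B$ be a basis of $a$. For $i\in B$, let $w_i\in U$ be the vector that restricts on $B$ to the $i$th unit vector. For $j\in A\setminus B$, let $y_j\in U^\perp\subseteq\K^A$ be the vector that restricts on $A\setminus B$ to the $j$th unit vector. Join $i$ to $j$ if $(w_i)_j\neq0$. This bipartite graph is connected because $a$ is. Call $i$ \emph{good} if $w_i\notin U^-$, and call $j$ \emph{good} if $y_j\notin(U^+)^\perp$. Each side contains a good element.

Choose $B$ and a path $i_0,j_1,i_1,\dots,j_n$ between good elements on opposite sides so that $n$ is minimal. Suppose $n\geq2$. Then the path has no chords, and $j_1$ and $i_1$ are not good. Replace $B$ by $B-i_1+j_1$. This changes $w_{i_0}$ by a nonzero multiple of $w_{i_1}$, changes $y_{j_n}$ by a multiple of $y_{j_1}$, and fixes $w_{i_2},\dots,w_{i_{n-1}}$. So $i_0$ and $j_n$ remain good, and $i_0,j_2,\dots,j_n$ is a shorter path. Hence $n=1$. Write $i=i_0$, $j=j_1$ and $I=B-i$. Then $I+i$ and $I+j$ are bases of $a$, no nonzero vector of $U^-$ vanishes on $I$, and $U^+$ projects onto $\K^{I+i+j}$.

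Let $J$ be a basis of the restriction of $M_t$ to $N\setminus A$. A vector of $V_{t-1}$ that vanishes on $J$ lies in $U^-$, so $J\cup I$ spans $M_{t-1}$. The subspace $V_t\cap\K^{N\setminus A}$ of $V_{s+1}$ projects onto $\K^J$, so $(J\cup I)+i+j$ is independent in $M_{s+1}$. Consider two orders that begin with $J,I,i,j$ and with $J,I,j,i$ and otherwise agree. Their greedy bases coincide below level $t$ and above level $s$. At the other levels they differ exactly in the component $a$.
\end{proof}

We need the following result \cite{Tu58}; see also \cite[Theorem 1.8]{BJL26}. A set of hyperplanes of a matroid is a \emph{linear subclass} if, whenever two of them meet in a flat of corank two, all hyperplanes containing that flat are in the set.

\begin{lemma}[Tutte's path theorem]\label{lem:tutte}
In a connected matroid, any two hyperplanes outside a linear subclass are joined by a sequence of hyperplanes outside it, in which consecutive terms meet in a flat of corank two that lies in a third hyperplane.
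\end{lemma}

\begin{lemma}\label{lem:functions}
Let $m$ be a function from the vertices of $\Gamma$ to $\R^N$ such that $m(F)-m(G)\in\R(e_i-e_j)$ for every edge $\{F,G\}$ of type $(ij)$. Then there are real numbers $k_a$ such that $m(F)-\sum_{a\in\cM}k_ae_{F_a}$ is constant.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Call an edge $\{F,G\}$ \emph{vertical} if it changes only the last basis, say from $I+i$ to $I+j$. Its \emph{slope} is the number $k$ with $m(F)-m(G)=k(e_i-e_j)$. The hyperplane $H=\cl_r(I)$ of $M_r$ contains $B_{r-1}$, so it spans $M_{r-1}$.

We first show that the slope depends only on $H$. Let $H$ be any hyperplane of $M_r$ that spans $M_{r-1}$ and whose complement $D$ has at least two elements. The chains $B_1\subseteq\dots\subseteq B_{r-1}\subseteq I$, with $B_t$ a basis of $M_t$ and $I$ a basis of $H$, are the vertices of the connected graph $\Gamma(\pr_HV_\bullet)$. For each $i\in D$, adding $i$ to $I$ embeds this graph in $\Gamma$. Its edges involve only elements of $H$, so the $D$-coordinates of $m$ have a constant value $n_i$ on the image. We have $n_i-n_j=k_{ij}(e_i-e_j)$, and comparing three indices shows that all $k_{ij}$ are equal. Call this number $k(H)$.

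Next let $H$ and $H'$ be two such hyperplanes. Suppose that $Q=H\cap H'$ has corank two and that some element $z$ lies outside $H\cup H'$. Pick $p\in H\setminus Q$ and $q\in H'\setminus Q$. Fix an order on $Q$, and let $F_{xy}$ be the greedy vertex of an order beginning with $Q,x,y$. Both $Q+p$ and $Q+q$ span $M_t$ for every $t<r$. So $\{F_{pq},F_{pz}\}$ and $\{F_{qp},F_{qz}\}$ are vertical edges with hyperplanes $H$ and $H'$, while $F_{qp}=(pq)F_{pq}$ and $F_{qz}=(pq)F_{pz}$. Taking the $z$-coordinate of $m$ gives
\[
k(H)=m_z(F_{pz})-m_z(F_{pq})=m_z(F_{qz})-m_z(F_{qp})=k(H').
\]

Each hyperplane $H$ of $M_r$ is the zero set of a vector $w_H\in V_r$, unique up to a scalar. It fails to span $M_{r-1}$ exactly when $w_H\in V_{r-1}$. The vectors of $V_r$ that vanish on a flat of corank two form a plane, so the hyperplanes that fail to span form a linear subclass. Apply Lemma~\ref{lem:tutte} to each component $a\in\cM$ of $M_r$, identifying its hyperplanes with those of $M_r$ that contain $N\setminus N_a$. We find that all vertical edges moving $a$ have one slope $k_a$. Put $k_a=0$ if there is no such edge.

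Subtract these terms $k_ae_{F_a}$ from $m$. All vertical slopes become zero. The bases of $M_r$ containing a given $B_{r-1}$ are connected by exchanges, so $m$ now descends to $\Gamma(V_1\subseteq\dots\subseteq V_{r-1})$. It satisfies the hypothesis there by Lemma~\ref{lem:lift}(1), and induction applies.
\end{proof}

\begin{cor}\label{cor:cone}
Let $Z$ be a Pl\"ucker section. The numerical classes of its torus-stable curves generate a free commutative semigroup with a basis $\{C_a: a\in\cM(Z)\}$. The class of an edge is the sum of the $C_a$ over the members $a$ that it moves.
\end{cor}

\begin{proof}
Let $C_a$ be the class of an edge as in Lemma~\ref{lem:pure}. For a line bundle $L$, apply Lemma~\ref{lem:functions} to $-m_L$. By \eqref{eq:weights}, the degree of $L$ on an edge is the sum of the $k_a$ over the members moved. In particular $k_a=L\cdot C_a$, and the second claim follows. The classes $C_a$ are independent because $U_b^*\mathcal O(1)\cdot C_a=\delta_{ab}$.
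\end{proof}

The last lemma will let us glue the members of $\cM$ together.

\begin{lemma}\label{lem:common}
\leavevmode
\begin{enumerate}
\item If $a,b\in\cM$ occur at levels $t$ and $t+1$ and $i\in N_a\cap N_b$, then for some $j$ an edge of type $(ij)$ moves both $a$ and $b$.
\item If a member of $\cM$ has ground set $\{i,j\}$, then some edge of type $(ij)$ moves every member containing $i$ or $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a basis $I+i$ of $M_t$ and a nonzero vector $w\in V_t$ vanishing on $I$. Since $i$ is not a coloop of $M_{t+1}$, it lies in a circuit $C$ of $M_{t+1}/I$. There is a vector $y\in V_{t+1}^\perp$ whose support outside $I$ is $C$. As $w\cdot y=0$ and the $i$th coordinate of $w$ is nonzero, $w$ has a nonzero coordinate at some $j\in C-i$. Extend $I\cup(C-j)$ to a basis $B$ of $M_{t+1}$. Then $I+j$ is a basis of $M_t$, we have $j\notin B$, and $(ij)B$ is a basis of $M_{t+1}$. Extend this edge by Lemma~\ref{lem:lift}(1).

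(2) Below the levels of this member, $i$ and $j$ are parallel or are both loops. Above them, they are in series or are both coloops. So $(ij)$ is an automorphism of every $M_t$. Let $F$ be the greedy vertex of an order with $i$ first and $j$ last. Then $i\in B_t$ and $j\notin B_t$ at every level where they are neither loops nor coloops. So $\{F,(ij)F\}$ is the required edge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forwardA}]
Lemma~\ref{lem:torus} gives an isomorphism $F\mapsto F'$ of moment graphs that respects numerical relations among curves. By Corollary~\ref{cor:cone} there is a bijection $a\mapsto a'$ from $\cM(Z)$ to $\cM(Z')$ such that an edge moves $a$ exactly when its image moves $a'$. By Lemma~\ref{lem:lift}(2), $F_a\mapsto F'_{a'}$ is an isomorphism of basis exchange graphs.

It is classical that this graph determines a connected matroid up to duality \cite{HNT73}, and we need the following precise form. The graph distance between two bases $B$ and $\tilde B$ is $\frac12|e_B-e_{\tilde B}|^2$. So the isomorphism extends to an affine isometry, whose linear part matches the edge vectors. For a connected matroid these are all the vectors $e_i-e_j$ with $i\neq j$. An isomorphism between two such root systems is induced, up to a sign $\epsilon_a$, by a bijection $\sigma_a:N_a\to N_{a'}$. Each coordinate takes both values $0$ and $1$ on the bases, so
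\[
F'_{a'}=\sigma_a(F_a)\ \text{ if }\epsilon_a=1,\qquad F'_{a'}=\sigma_a(N_a\setminus F_a)\ \text{ if }\epsilon_a=-1 .
\]
When $|N_a|=2$, either sign can be chosen. If an edge of type $(ij)$ moves both $a$ and $b$, then computing the direction of its image in two ways gives
\begin{equation}\label{eq:glue}
\epsilon_a(e_{\sigma_a(i)}-e_{\sigma_a(j)})=\epsilon_b(e_{\sigma_b(i)}-e_{\sigma_b(j)}).
\end{equation}

We claim that in this situation $\epsilon_a=\epsilon_b$ if $a$ and $b$ both have at least three elements. Suppose the signs differ. Passing to orthogonal complements in $Z$ or in $Z'$ reverses the order of its levels and changes all signs. By doing so for $Z'$, we may assume that $a',b'$ occur in the same order as $a,b$. By doing so for both varieties and renaming, we may assume that $a$ is below $b$, with $\epsilon_a=1$ and $\epsilon_b=-1$. By \eqref{eq:glue}, $\sigma_a(i)=\sigma_b(j)$ and $\sigma_a(j)=\sigma_b(i)$.

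Suppose that a basis of $b$ contains both $i$ and $j$. The greedy vertex $F$ of an order beginning with $i,j$ has $i\in F_a$ and $j\in F_b$. Then $\sigma_a(i)=\sigma_b(j)$ lies in $F'_{a'}$ but not in $F'_{b'}$. This is impossible because $F'$ is a chain. The same argument for the inverse isomorphism shows that no basis of $b'$ contains both $\sigma_b(i)$ and $\sigma_b(j)$. So every basis of $b$ contains exactly one of $i$ and $j$. Since $b$ is connected, $N_b=\{i,j\}$, and the claim follows.

Let $b$ be a member with two elements. By Lemma~\ref{lem:common}(2), one edge moves all members that meet $b$. Those other than $b$ have at least three elements, so they share a sign, and we choose this sign for $b$. Now any two members moved by a common edge have the same sign.

Fix $i\in N$. The levels at which $i$ is neither a loop nor a coloop form an interval. By Lemma~\ref{lem:common}(1) and \eqref{eq:glue}, all members $a$ containing $i$ have the same sign and the same value $\sigma_a(i)$. So the sign is constant on clusters, and the $\sigma_a$ glue to a surjection $\sigma:\bigcup N_a\to\bigcup N_{a'}$. By symmetry there is also a surjection in the other direction, so $\sigma$ is a bijection. Dualizing the clusters of sign $-1$ and applying $\sigma$ turns $\cM(Z)$ into $\cM(Z')$.
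\end{proof}

\subsection{Converse direction: from the family $\cM(Z)$ to the variety $Z$}

\begin{prop}\label{prop:converseA}
If $Z$ and $Z'$ are Pl\"ucker sections with equivalent families, then $Z\cong Z'$.
\end{prop}

We first recover the order of the levels where it matters. For distinct $a,b\in\cM(Z)$ with $A=N_a\cap N_b\neq\emptyset$, write $a\prec b$ if
\[
\rk_a(A)\leq\rk b-\rk_b(N_b\setminus A).
\]
At a general point of $Z$ this says $\dim\pr_AU_a\leq\dim(U_b\cap\K^A)$.

\begin{lemma}\label{lem:order}
For such $a$ and $b$, we have $a\prec b$ if and only if $a$ occurs below $b$. In that case $\pr_AU_a\subseteq U_b$ at every point of $Z$.
\end{lemma}

\begin{proof}
The two members occur on disjoint intervals of levels. Suppose that $a$ is the lower one. Then \eqref{eq:split} gives $\pr_AU_a\subseteq U_b$, so $a\prec b$. If also $b\prec a$, then at a general point
\[
\dim\pr_AU_a\leq\dim(U_b\cap\K^A)\leq\dim\pr_AU_b\leq\dim(U_a\cap\K^A)\leq\dim\pr_AU_a .
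\]
Equality holds throughout, so $A$ is a separator of both connected matroids. Hence $N_a=N_b=A$ and $U_a=U_b$, which contradicts $a\neq b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converseA}]
Put $\cM=\cM(Z)$. Let $R(\cM)\subseteq\prod_{a\in\cM}\Gr(\rk a,\K^{N_a})$ be the reduced closed subscheme of tuples $(U_a)$ satisfying two conditions: every basis of the matroid of $U_a$ is a basis of $a$, and $\pr_{N_a\cap N_b}U_a\subseteq U_b$ whenever $a\prec b$. It depends only on $\cM$. By \eqref{eq:split} and Lemma~\ref{lem:order}, the maps $U_a$ define a morphism $Z\to R(\cM)$.

To construct the inverse, take a point of $R(\cM)$. Let $V'_t$ be the direct sum of the $U_a$ over the members at level $t$ and of the coordinate lines of the coloops of $M_t$. A coloop of $M_t$ is a coloop of $M_{t+1}$, and a loop of $M_{t+1}$ is a loop of $M_t$. Overlapping members $a$ and $b$ at levels $t$ and $t+1$ satisfy $a=b$ or $a\prec b$. Hence $V'_t\subseteq V'_{t+1}$. Every basis of the matroid of $V'_t$ is a basis of $M_t$, so $V'_\bullet\in Z$. Thus $Z\cong R(\cM)$.

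The variety $R(\cM)$ is the product of the corresponding varieties for the clusters, and renaming elements does not change its isomorphism class. Dualizing a cluster reverses $\prec$ on it. The condition $\pr_{N_a\cap N_b}U_a\subseteq U_b$ is equivalent to $\pr_{N_a\cap N_b}U_b^\perp\subseteq U_a^\perp$, where the complements are taken in $\K^{N_b}$ and $\K^{N_a}$. So $(U_a)\mapsto(U_a^\perp)$ identifies the variety of a cluster with that of its dual. Equivalent families therefore give isomorphic varieties.
\end{proof}

\end{document}
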